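# Deterministic Broadcast in Undirected Radio Networks with Unreliable Links

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider broadcast in $n$-node radio networks of unknown topology in which some links are reliable, while the others are switched on and off by an adversary (the *dual graph* model). Kuhn, Lynch, Newport, Oshman and Richa (PODC 2010) proved that deterministic broadcast in undirected networks of this kind takes $\Omega(n\log n)$ rounds when all nodes start together and detect collisions. The best upper bound known in that setting has been $O(n^{3/2}\sqrt{\log n})$.

We close this gap up to a factor of $\log\log n$, with a deterministic algorithm working in $O(n\log n\log\log n)$ rounds. Its randomized version works in $O(n\log\log n)$ rounds, compared with the previous $O(n\log^2 n)$.

We also consider nodes which cannot detect collisions and sleep until they receive a message. For them we give an explicit algorithm working in $O(n^{3/2})$ rounds, which is optimal in directed networks. We prove that it is optimal in undirected networks too, if the reliable links are not required to span the network and only the reliable component of the source has to be informed.

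## 1 Introduction

We study global broadcast in radio networks whose links cannot all be trusted. Besides good links, a wireless network has links of marginal quality, which deliver a message in one round, cause a collision in another and disappear in the next. Nodes do not know which links are which. This situation is described by the dynamic fault model [4] and by the closely related dual graph model [13, 14].

If all links are reliable and symmetric, deterministic broadcast takes $O(n\log n)$ rounds [12], because nodes can obtain feedback from their neighbors. It has not been known whether feedback is of any use once unreliable links are added. For undirected networks, [14] gives the bounds $\Omega(n\log n)$ and $O(n^{3/2}\sqrt{\log n})$ and leaves the gap open. We show that the lower bound is almost tight in the model in which it was proved. We also identify a weaker model in which $n^{3/2}$ is the right answer.

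### 1.1 The Network Model

A network is a pair of graphs $G\subseteq G'$ on the node set $[n]=\{1,\dots,n\}$. Edges of $G$ are *reliable* and the other edges of $G'$ are *unreliable*. Both graphs are undirected unless stated otherwise.

**Rounds and receptions.** Time is divided into synchronous rounds. In round $t$, each node either transmits or listens. Having seen these decisions, an adversary chooses a graph $G_t$ with $G\subseteq G_t\subseteq G'$. A listener receives a message iff exactly one of its neighbors in $G_t$ transmits. If at least two of them transmit, a *collision* occurs at the listener. A transmitter gets no feedback. The adversary knows the algorithm and the execution so far, but not future random bits.

**Knowledge of nodes.** A node knows $n$, its own label and the number of the current round. It knows nothing about $G$ and $G'$.

**Two variants.**

- In the *sensing model*, all nodes start in round 1 and may transmit from then on. A listener can distinguish a collision from silence.
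- In the *plain model*, a collision sounds like silence. A node other than the source does not transmit before it receives a message.

**Communication problem.** A source $s$ holds a message, and a node is *informed* once it has received it. Broadcast is complete when all nodes reachable from $s$ in $G$ are informed. This is the requirement of [4]. In [14] it is assumed in addition that all nodes are reachable. Our algorithms work with or without this assumption, while our lower bound uses its absence.

### 1.2 Related Work

Clementi, Monti and Silvestri [4] studied broadcast under dynamic link faults. They showed that round robin is optimal among oblivious protocols, and that adaptive protocols need $\Omega(n^{3/2})$ rounds in directed networks. In the directed construction, the nodes of a layer get no feedback from later layers.

Kuhn et al. [14] gave the deterministic algorithm Strong Select, working in $O(n^{3/2}\sqrt{\log n})$ rounds, and a randomized algorithm working in $O(n\log^2 n)$ rounds. Both run in the plain model. For undirected networks with connected $G$, they proved that deterministic broadcast takes $\Omega(n\log n)$ rounds even if all nodes are initially awake and detect collisions. Later work obtained faster randomized algorithms by weakening the adversary [8, 9]. We know of no improvement of the deterministic bounds. Table 1 compares these results with ours.

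| Paper | Model | Networks | Time |
|---|---|---|---|
| **Deterministic** | | | |
| [14] | sensing | undirected, $G$ connected | $\Omega(n\log n)$ |
| [14] | plain or sensing | all | $O(n^{3/2}\sqrt{\log n})$ |
| [4, 14] | plain | directed | $\Omega(n^{3/2})$ |
| This work | sensing | undirected | $O(n\log n\log\log n)$ |
| This work | plain | all | $O(n^{3/2})$ |
| This work | plain | undirected, $G$ may be disconnected | $\Omega(n^{3/2})$ |
| **Randomized** | | | |
| [14] | plain or sensing | all | $O(n\log^2 n)$ |
| This work | sensing | undirected | $O(n\log\log n)$ |

*Table 1: Broadcast with unreliable links.*

Our main algorithm is related to conflict resolution on a multiple access channel. Komlós and Greenberg [11] solved this problem nonadaptively for stations which start together. For arbitrary starting times and a global clock, there are a deterministic protocol of De Marco and Kowalski [7] and a randomized one of Cai et al. [1]. These bound the delay of a station in terms of the number of participants. We need to bound the total length of a busy period, against an adversary who may also remove stations which have not succeeded.

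Two ideas used below come from earlier work. Scaling transmission probabilities by $O(\log\log n)$ different factors appears in [6, 7, 5]. Veto rounds were used for consensus in single-hop networks by Chockler et al. [3].

### 1.3 Our Contribution

Our main result is a deterministic algorithm for undirected networks in the sensing model which works in $O(n\log n\log\log n)$ rounds (Theorem 2). This is within a factor $O(\log\log n)$ of the lower bound of [14]. Nodes send only the source message and one-bit signals. The schedule is obtained by the probabilistic method. With fresh random bits, the same algorithm works in $O(n\log\log n)$ rounds with probability $1-e^{-\Omega(n)}$, while $n-1$ rounds are necessary on a path.

For the plain model we determine the deterministic complexity to be $\Theta(n^{3/2})$. The upper bound (Theorem 3) is a refinement of Strong Select. The lower bound (Theorem 4) holds for undirected networks and messages of unbounded size. Thus the two models differ by a factor $n^{1/2-o(1)}$ on undirected networks. With reliable links only, they differ by a factor $O(\log n)$.

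### 1.4 High Level Description of Our Technique

The adversary can suppress a transmission whenever any other node transmits in the same round. It can also deliver the message to some neighbors of the sender and withhold it from the others. Hence a positive acknowledgement does not tell a node that it may stop.

We use negative acknowledgements instead. An uninformed node which detects a collision sends a veto in the next round. The adversary can garble a veto on a reliable link, but cannot turn it into silence. So a sender which hears silence may safely stop. A sender which was alone causes no veto, and it does stop. This reduces broadcast to a game on a single channel, in which the adversary inserts and removes stations.

In this game, each station has a weight which decreases with time. If the total weight stays within a polylogarithmic range, then one of $O(\log\log n)$ scaling factors isolates a station with constant probability. The difficulty is that the adversary may remove most stations early and leave a few of very small weight. We therefore reserve a small fraction of the slots for each weight class. These slots quickly empty a class which has become too light.

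In the plain model, a node can still test for collisions by listening to a known neighbor, a *witness*, as in the procedure Echo of [12]. To defeat such tests on a single path, the adversary might have to spend a new node in each round. Our adversary grows $\Theta(\sqrt n)$ paths at once and decides only at the end which of them is reliable. Each round is charged to at most one path, so some path can be stalled for $\Omega(n^{3/2})$ rounds at the cost of fewer than $n$ nodes.

### 1.5 Organization of the paper

Section 2 recalls two kinds of selectors. The channel game is solved in Section 3, and the broadcast algorithms are given in Section 4. Section 5 contains the lower bound.

## 2 Preliminaries

We write $\log$ for $\log_2$ and assume throughout that $n$ is large enough.

**Conflict resolution.** A sequence $Q_1,\dots,Q_\ell$ of subsets of $[n]$ is *$k$-resolving* if the following process ends with $X_\ell=\emptyset$ for each $X_0\subseteq[n]$ of size at most $k$. If $|X_{i-1}\cap Q_i|=1$, then $X_i=X_{i-1}\setminus Q_i$. Otherwise $X_i=X_{i-1}$.

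**Fact 1** (Komlós and Greenberg [11]). *For $1\le k\le n$, there is a $k$-resolving sequence of length $O(k+k\log(n/k))$.*

We fix a constant $\kappa\ge1$, a power of two, such that for every $k\geq 1$ there is a $k$-resolving sequence of length at most $\kappa k\log n$.

Removing additional elements between the steps of the process does no harm. Indeed, let $Y_i$ be the sets of such a modified process, with $Y_0=X_0$. Suppose that $Y_{i-1}\subseteq X_{i-1}$ and that step $i$ removes $v$ from $X_{i-1}$. Then either $v\notin Y_{i-1}$ or $Y_{i-1}\cap Q_i=\{v\}$. By induction, $Y_i\subseteq X_i$ for all $i$.

**Strong selection.** A family of subsets of $[n]$ is *$k$-strongly selective* if, for each $X\subseteq[n]$ with $|X|\le k$ and each $v\in X$, it has a member $S$ with $S\cap X=\{v\}$. The following construction is standard, and we recall its proof in the Appendix.

**Lemma 1** (Kautz and Singleton [10]). *Let $k\ge2$ and $r\ge1$ be integers with $k^r\ge n$. There is an explicit $k$-strongly selective family of size at most $4k^2r^2$.*

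## 3 Combinatorial Tools for Clearing a Channel

### 3.1 The clearing game

There are $n$ stations with labels from $[n]$, and time is divided into *slots*.

- Before each slot, the adversary may activate any stations which have never been active.
- In the slot, some of the active stations transmit.
- After the slot, the adversary may remove any active stations, which then stay inactive forever. If exactly one station transmitted, that station must be removed.

A station knows $n$, its label, the current slot number and the slot of its activation. The stations aim to reach a slot in which no station is active.

### 3.2 The schedule

Let $\lambda$ be the power of two with $2\log n<\lambda\le4\log n$, and let $B=8\kappa\lambda^3$. Let $M$ be the set of powers of two in $[\frac1{2\lambda},B]$. Then $|M|=O(\log\log n)$.

Slots are grouped into *cycles*, numbered from 1. A cycle consists of one *private* slot, followed by one *shared* slot for each $x\in M$. We consider at most $n^2$ cycles. Let $A_c$ be the set of stations active in the first slot of cycle $c$. Only stations from $A_c$ transmit in cycle $c$, and only while they remain active.

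**Levels.** A *$j$-frame* is an interval of $2^j$ cycles which starts at a positive multiple of $2^j$. Let $a$ be the first cycle with $v\in A_a$, and let $a_j$ be the smallest multiple of $2^j$ which is at least $a$. Then $a_0=a$ and $a_{j+1}\in\{a_j,a_j+2^j\}$. The *level* of $v$ in cycle $c\ge a$ is the unique $j$ with $a_j\le c<a_{j+1}$. We use two properties of levels.

- **(L1)** For each $j$, the cycles in which $v$ has level $j$ form one $j$-frame, or there are none. Hence the set of active stations of level $j$ can only shrink during a $j$-frame.
- **(L2)** Levels belong to $\{0,\dots,\lambda-1\}$, because $2^j\le a_j\le c\le n^2$.

**Blocks.** The private slot of cycle $c$ belongs to level $c\bmod\lambda$. For $2^j\ge B$, put $k_j=2^j/B$ and split each $j$-frame into $8\lambda$ equal *blocks*. A block has $\kappa\lambda^2k_j$ cycles, so it contains $\kappa\lambda k_j$ private slots of level $j$. Let $Q^j_1,Q^j_2,\dots$ be a $k_j$-resolving sequence, padded with empty sets to this length.

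The schedule also uses a table of numbers $\xi(v,c,x)\in[0,1)$, which we choose later.

> **Algorithm 1: Clear** (station $v\in A_c$ of level $j$, in cycle $c$)
>
> 1. *Private slot.* Suppose that $2^j\ge B$ and this is the $i$th private slot of level $j$ in the current block. Then transmit iff $v\in Q^j_i$. In all other cases stay silent.
> 2. *Shared slot $x$, for each $x\in M$.* Transmit iff $\xi(v,c,x)<x2^{-j}$.

### 3.3 Analysis

The *load* of cycle $c$ is
$$W_c=\sum_{v\in A_c}2^{-\mathrm{level}(v,c)}.$$
The cycle is *busy* if $A_c\ne\emptyset$, and *balanced* if $1/B<W_c\le\lambda$.

**Lemma 2** (Load Lemma). *Let $4n\le T\le n^2$. For every table $\xi$ and every adversary, if cycles $1,\dots,T$ are busy, then at least $T/2$ of them are balanced.*

*Proof.* By (L1) and (L2), each station contributes at most $\lambda$ to $\sum_{c\le T}W_c$. Hence at most $n\le T/4$ cycles have load above $\lambda$.

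Now consider a busy cycle $c$ with $W_c\le1/B$. Let $j$ be the level of some station in $A_c$. Then $2^j\ge B$, and the number of stations of level $j$ in $A_c$ is between $1$ and $k_j$. Call a cycle with these two properties *$j$-light*.

Fix a $j$-frame and the block which contains its first $j$-light cycle. If the frame has a next block, then by (L1) at most $k_j$ stations of level $j$ are active when that block starts. No other station uses their private slots. The sequence $Q^j$ is $k_j$-resolving, also under additional removals, so all these stations are removed by the end of that block. By (L1), no later cycle of the frame is $j$-light.

Thus a $j$-frame contains at most $2\cdot2^j/(8\lambda)$ cycles which are $j$-light. At most $T/2^j$ of the $j$-frames start by cycle $T$. Summing over the $\lambda$ levels, we get at most $T/4$ busy cycles with load at most $1/B$. ∎

For a balanced cycle $c$, let $x_c$ be the power of two with $1/4<x_cW_c\le1/2$. Then $\frac1{4\lambda}<x_c<B$, so $x_c\in M$. We call $c$ *lucky* if exactly one $v\in A_c$ satisfies $\xi(v,c,x_c)<x_c2^{-\mathrm{level}(v,c)}$.

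**Lemma 3.**

1. *Every play has at most $n$ lucky cycles.*
2. *Fix $A_c$ and the levels of its stations so that $c$ is balanced. If the numbers $\xi(v,c,x_c)$ are independent and uniform, then $c$ is lucky with probability at least $3/16$.*

*Proof.* 1. Let $c$ be lucky. If no station is removed in cycle $c$ before the shared slot $x_c$, then exactly one station transmits in that slot, and it is removed. So every lucky cycle contains a removal.

2\. Let $p_v=x_c2^{-\mathrm{level}(v,c)}$ and $P=\sum_{v\in A_c}p_v\in(1/4,1/2]$. The probability in question is
$$\sum_v p_v\prod_{u\ne v}(1-p_u)\ \ge\ P(1-P)\ \ge\ \tfrac3{16}.\qquad∎$$

**Theorem 1.**

1. *If the entries of $\xi$ are independent and uniform, and the adversary does not see those of future cycles, then with probability at least $1-e^{-3n/8}$ one of the first $32n$ cycles is not busy.*
2. *There is a table $\xi$ such that, for every adversary, one of the first $400n\lceil\ln n\rceil$ cycles is not busy.*

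*Proof.* Let $T\ge32n$ be even, and let $Z$ be binomial with parameters $T/2$ and $3/16$. Its mean is $3T/32\ge3n$, so the Chernoff bound gives
$$\Pr[Z\le n]\le e^{-3T/256}.\tag{1}$$
By Lemmas 2 and 3, a play whose first $T\le n^2$ cycles are busy has, among these cycles, at least $T/2$ balanced ones and at most $n$ lucky ones.

For item 1, take $T=32n$. The set $A_c$ and the levels are determined before the entries of cycle $c$ are revealed. Thus each balanced cycle is lucky with probability at least $3/16$, conditioned on the past. The probability that $T/2$ balanced cycles occur and at most $n$ of them are lucky is therefore bounded by (1).

For item 2, take $T=400n\lceil\ln n\rceil$. A *timetable* assigns to each station a possibly empty interval of slots within the first $T$ cycles, in which it is active. There are fewer than $n^2$ slots, so there are at most $n^{4n}$ timetables. A timetable determines the sets $A_c$, the levels, the balanced cycles and the values $x_c$, without reference to $\xi$.

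Choose $\xi$ at random. A fixed timetable with at least $T/2$ balanced cycles has at most $n$ lucky cycles with probability at most $e^{-3T/256}<n^{-4n}$, by Lemma 3 and (1). By the union bound, there is a table for which every such timetable has more than $n$ lucky cycles. With this table, no play keeps the first $T$ cycles busy. ∎

Only finitely many bits of $\xi$ matter. Hence all stations can compute the same table from $n$ by exhaustive search.

## 4 Broadcast algorithms

### 4.1 Broadcast in the sensing model

An informed node is *active* from the slot after it is informed until it *retires*. The source is active from the first slot. Each slot of Clear is implemented by two rounds.

> **Algorithm 2: VetoBroadcast** (one slot)
>
> 1. *Message round.* The active nodes selected by Clear transmit the source message. All other nodes listen.
> 2. *Veto round.* Each uninformed node which detected a collision in the message round transmits one bit. Each transmitter of the message round listens, and retires if it hears silence.

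**Lemma 4** (Veto Lemma). *In each slot:*

1. *if $v$ retires, then all neighbors of $v$ in $G$ are informed;*
2. *if $v$ is the only transmitter of the message round, then $v$ retires.*

*Proof.* 1. Suppose that $v$ transmits and its neighbor $z$ in $G$ is still uninformed after the message round. The node $z$ listened, had a transmitting neighbor and received no message. So it detected a collision, and it transmits in the veto round. The edge $\{z,v\}$ is present in that round too. Hence $v$ hears a message or a collision, and does not retire.

2\. With a single transmitter there is no collision anywhere. Nobody transmits in the veto round, so $v$ hears silence. ∎

**Theorem 2.** *In the sensing model, VetoBroadcast completes broadcast in every undirected network deterministically in $O(n\log n\log\log n)$ rounds. Its randomized version does so in $O(n\log\log n)$ rounds with probability $1-e^{-\Omega(n)}$.*

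*Proof.* By item 2 of Lemma 4, every execution is a play of the clearing game, with retirements as removals. The deterministic algorithm uses the table from item 2 of Theorem 1. In the randomized one, node $v$ draws its entries $\xi(v,c,\cdot)$ in cycle $c$.

By Theorem 1, a cycle which is not busy occurs within $O(n\log n)$ cycles in the first case. In the second case it occurs within $O(n)$ cycles with the stated probability. When it starts, all informed nodes have retired. By item 1 of Lemma 4, the set of informed nodes is then closed under taking neighbors in $G$, so broadcast is complete. A cycle takes $2(|M|+1)=O(\log\log n)$ rounds. ∎

### 4.2 Broadcast in the plain model

Here the network may be directed. We follow the design of Strong Select [14], in which a node goes once through each of several strongly selective families. The saving comes from Lemma 1, which has no logarithmic overhead when $k$ is close to $\sqrt n$. Algebraic families were used in [2] to obtain the bound $O(n^{3/2})$ in reliable networks.

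Let $I=\lceil\frac12\log n\rceil$. For $1\le i\le I$ write $d=I-i$. For $i<I$, let $\mathcal S_i$ be the $2^i$-strongly selective family given by Lemma 1 with $r=2(1+d)$. The lemma applies since $2^{ir}\ge4^I\ge n$. Let $\mathcal S_I$ be the family of all singletons. In each case
$$|\mathcal S_i|\le16(1+d)^2\,4^i.$$

With $e=\lfloor d/2\rfloor$, *class $i$* consists of the rounds congruent modulo $2^{e+2}$ to $2^e$ if $d$ is even, and to $3\cdot2^e$ if $d$ is odd. The classes are disjoint. Divide time into consecutive *$i$-periods* of $F_i=2^{9+I+i}$ rounds. An $i$-period contains $2^{7+\lceil d/2\rceil}4^i$ rounds of class $i$. This is at least $|\mathcal S_i|$, because $(1+d)^2\le8\cdot2^{\lceil d/2\rceil}$.

Let $t_v$ be the round in which $v$ is informed, with $t_s=0$.

> **Algorithm 3: PlainBroadcast** (node $v$)
>
> For each $i\in\{1,\dots,I\}$, take part only in the first $i$-period which starts after $t_v$. In its $h$th round of class $i$, for $h\le|\mathcal S_i|$, transmit iff $v$ belongs to the $h$th set of $\mathcal S_i$.

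**Theorem 3.** *In the plain model, PlainBroadcast completes broadcast in every directed or undirected network in $O(n^{3/2})$ rounds.*

*Proof.* For an informed node $v$, let $i=i(v)$ be the least index such that $v$ is the only transmitter in some round of class $i$. It exists because of $\mathcal S_I$, and that round is at most $t_v+2F_i$. Let $J_v=[t_v-2F_i,\,t_v+2F_i]$.

At least $2^{i-1}$ nodes $u$ have $t_u\in J_v$. For $i=1$, the node $v$ suffices. For $i>1$, the family $\mathcal S_{i-1}$ failed to isolate $v$. So more than $2^{i-1}$ nodes took part in the same $(i-1)$-period as $v$, and each of them has $|t_u-t_v|<F_{i-1}$. Consequently,
$$|J_v|=4F_i\le2^{12+I}\cdot|\{u:t_u\in J_v\}|.$$
A minimal subfamily of these intervals with the same union covers each point at most twice. Hence the union has length at most $2^{13+I}n=O(n^{3/2})$.

Suppose that broadcast is incomplete at time $t\ge 0$. Then some informed node $v$ has a reliable link to an uninformed node. This $v$ has not yet transmitted alone, so $t\in J_v$. The bound on the length of the union finishes the proof. ∎

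## 5 Lower Bound

We now show that symmetric links do not help in the plain model.

**Theorem 4.** *Every deterministic broadcast algorithm in the plain model needs $\Omega(n^{3/2})$ rounds on some undirected network. This holds even if $G'$ is complete and $G$ consists of a path starting at the source and of isolated nodes.*

We simulate the algorithm on many chains attached to the source. Each chain grows by one node at a time. The label of the new node is chosen only after we have seen how all candidates for that position would behave.

The simulation withholds some messages. If a chain is to be reliable, each withheld message must be explained by a second transmitter. When none is present, the chain records a *request*, which is a set of labels able to supply that transmitter. At the end we take a chain with few requests and serve them with distinct extra nodes, called *decoys*.

Decoys must also differ from the nodes of all chains, including nodes added long after the request. To ensure this, we extend the chains at random and protect requests which have lost many labels.

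### 5.1 Proof of Theorem 4

Fix an algorithm $\mathcal A$. The action of a node in a round is determined by its label, the round number and its *history*, that is, its earlier receptions together with their round numbers. Put
$$\varepsilon=2^{-10},\quad m=\lfloor\varepsilon\sqrt n\rfloor,\quad T=\lfloor mn/50\rfloor,\quad L=\lfloor n/160\rfloor,\quad q=\lfloor\sqrt n/10\rfloor.$$

**Chains.** We maintain a tree of *settled* nodes with distinct labels. It consists of the source and $m$ disjoint paths attached to it, called *chains*. Initially each chain has two nodes, with arbitrary labels. The last node of a chain is its *end*, and the node before it is its *witness*. Settled nodes execute $\mathcal A$.

**Requests.** A request is a set $D$ of labels, associated with a chain and a round. It is *frozen* once $\lfloor|D|/2\rfloor$ of its labels are settled. For a chain $j$ and a label $y$, let $w_j(y)$ be the sum of $1/|D|$ over the requests $D\ni y$ issued so far by chain $j$.

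**Phases.** Each chain divides time into its own consecutive *phases*, starting in round 1. It starts a new phase only if it has fewer than $n/40$ requests. Otherwise it stops growing, and its nodes go on executing $\mathcal A$.

When chain $j$ starts a phase, its *pool* is the set of unsettled labels $y$ with $w_j(y)\le1/4$. For each label in the pool we create a *copy*. This is a virtual node with that label and an empty history, which executes $\mathcal A$ during the phase. For a round $t$ of the phase, $C_t$ denotes the set of labels whose copies transmit. The chain will be clear from the context.

**Simulation of round $t\le T$.** Let $S_t$ be the set of nodes which are settled before round $t$ and transmit in it.

- **(R1)** If $|S_t|\ne1$, nobody receives anything.
- **(R2)** If $S_t=\{u\}$, the tree neighbors of $u$ receive its message, subject to (R3). If $u$ is the end of a growing chain, the listening copies of that chain receive it too. Nobody else receives anything.
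- **(R3)** If $S_t=\{u\}$ and $u$ is the witness of a growing chain, the round is a *probe* of that chain. Let $D$ be the set of unsettled labels in $C_t$. If $|D|\ge\sqrt n$, the end of the chain receives nothing, and the chain issues the request $D$ for round $t$. Otherwise the end receives the message, and the labels of $D$ are *barred* in this phase.

**Extension of a chain.** A phase ends after its $L$th round, after its $q$th probe, or after round $T$, whichever comes first. The chain is then extended as follows. Chains whose phases end together are extended one after another.

- **(E1)** For each round $t$ of the phase, let $U_t$ be the set of currently unsettled labels in $C_t$. The *score* of a label $y$ is $\sum_{t:\,y\in U_t}1/|U_t|$. A label is *eligible* if it is in the pool, is unsettled, is not barred in this phase, has score at most $1/16$, and lies in no frozen request of any chain.
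- **(E2)** Draw an eligible label $x$ uniformly at random, and call it the *tip* of the phase. Settle $x$ as the new end of the chain, with the history of its copy.
- **(E3)** Consider each round $t$ of the phase with $x\in U_t$. If $S_t=\emptyset$ and no chain has a request for round $t$ yet, the chain issues the request $U_t\setminus\{x\}$ for round $t$.

We *abort* the simulation as soon as the total size of the frozen requests exceeds $n/10$.

**Lemma 5.** *Until the simulation ends or is aborted, the following hold.*

1. *There is at most one request for each round. Each request has at least 15 labels, all unsettled when it is issued.*
2. *The requests of a single phase satisfy $\sum1/|D|\le1/4$. Moreover, $w_j(y)\le1/2$ for all $j$ and $y$.*
3. *At most $\varepsilon n$ labels are settled.*
4. *At least $n/2$ labels are eligible in each extension.*

*Proof.* 1. A round is a probe of at most one chain, and (E3) never issues a second request for a round. A request from (R3) has at least $\sqrt n$ labels. The tip has score at most $1/16$, so each set $U_t$ containing it has at least 16 labels. Both rules use only unsettled labels.

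2\. The requests from (R3) contribute at most $q/\sqrt n\le1/10$. Those from (E3) contribute at most twice the score of the tip, so at most $1/8$. The value $w_j(y)$ increases only in phases at whose start it is at most $1/4$.

3\. At most $m(T/L+1)$ phases end because of their length or because round $T$ is reached. At most $T/q$ phases end because of probes. So the number of settled labels is at most
$$1+3m+\frac{mT}{L}+\frac Tq=\bigl(3.2\,\varepsilon^2+0.2\,\varepsilon+o(1)\bigr)n\le\varepsilon n.$$

4\. There are five reasons for a label to be ineligible, and each applies to at most $n/10$ labels.

- It is settled. Item 3 bounds the number of such labels.
- It had $w_j(y)>1/4$ at the start of the phase. At that time $\sum_yw_j(y)$ was the number of requests of the chain, which was below $n/40$.
- It is barred. At most $q\sqrt n$ labels are barred in a phase.
- Its score exceeds $1/16$. All scores sum to at most $L\le n/160$.
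- It lies in a frozen request. These have total size at most $n/10$, as the simulation has not been aborted. ∎

**Lemma 6.** *With positive probability, the simulation is not aborted.*

*Proof.* Condition on the simulation up to the moment when a request $D$ is issued. Let $d=|D|$ and $r=\lfloor d/2\rfloor\ge d/3$. By Lemma 5, at most $\varepsilon n$ draws follow. Each of them gives any particular label with probability at most $2/n$, conditioned on the earlier ones.

Fix $r$ labels of $D$. There are at most $(\varepsilon n)^r$ ways to assign distinct draws to them. So all of them become settled with probability at most $(\varepsilon n)^r(2/n)^r=2^{-9r}$. Hence $D$ becomes frozen with probability at most $2^d\,2^{-9r}\le4^{-d}$.

Since $d\,4^{-d}\le1/d$, the expected total size of the frozen requests is at most the expectation of $\sum_D1/|D|$. By items 2 and 3 of Lemma 5, this sum is at most $\varepsilon n$. By Markov's inequality, the simulation is aborted with probability at most $10\varepsilon<1$. ∎

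Fix a simulation which is not aborted. It issues at most $T<mn/40$ requests, so some chain $j^*$ has fewer than $n/40$ of them. This chain never stopped growing, and its phases cover all the rounds $1,\dots,T$. Call a label *free* if it is unsettled at the end of the simulation.

**Lemma 7.** *One can choose a free label from each request of chain $j^*$ so that the chosen labels are distinct.*

*Proof.* No label is drawn from a frozen request. Hence at least half of the labels of each request are free. Let $\mathcal D$ be any collection of requests of chain $j^*$, and let $Y$ be the set of free labels in their union. By item 2 of Lemma 5,
$$\frac{|\mathcal D|}2\le\sum_{D\in\mathcal D}\frac{|D\cap Y|}{|D|}\le\sum_{y\in Y}w_{j^*}(y)\le\frac{|Y|}2.$$
The claim follows from Hall's theorem. ∎

The labels chosen in Lemma 7 are the decoys.

**The network.** Let $a_0=s$, and let $a_1,\dots,a_k$ be the nodes of chain $j^*$ at the end of the simulation. Let $a_{k+1}$ be a free label which is not a decoy. It exists since $\varepsilon n+n/40<n$. The graph $G$ has only the edges of the path $a_0,\dots,a_{k+1}$, and $G'$ is complete.

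We prescribe the receptions of each node in rounds $1,\dots,T$.

- The initially settled nodes receive what they received in the simulation.
- A tip of any chain receives nothing before its phase. During the phase it receives what its copy received. Later it receives what it received as a settled node.
- A decoy receives what its copy received in the phase of its request, and nothing in other rounds.
- All other nodes, including $a_{k+1}$, receive nothing.

No label has two roles, so the prescription is unambiguous.

**Lemma 8.** *There is an execution of $\mathcal A$ on $(G,G')$ with exactly the prescribed receptions in rounds $1,\dots,T$.*

*Proof.* Assume that the receptions before round $t$ were as prescribed, and let $X$ be the set of transmitters in round $t$. The nodes settled before round $t$ act as in the simulation, so those of them which transmit form $S_t$. The tips and decoys of current phases act as their copies did. In particular, if chain $j^*$ has a request for round $t$, then its decoy belongs to $X$.

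For each listener $v$, we have to choose its neighbors in $X$, including all its reliable ones. Different listeners involve different edges, so these choices can be made independently.

Let $a_i$ be the end and $a_{i+1}$ the tip of chain $j^*$ in the current phase, where $i\ge2$. The nodes $a_{i+2},\dots,a_{k+1}$ have received nothing so far. They are silent, and no message is prescribed for them in this round.

*Case 1: $v$ is to receive the message of $u$.* Then $S_t=\{u\}$, and we join $v$ to $u$ only. The only node of the path other than $u$ which may be transmitting is $a_{i+1}$. So our choice is legal unless $v=a_i$ and $a_{i+1}\in X$. In that situation $u=a_{i-1}$, because this is the only tree neighbor of $a_i$. The round is then a probe in which the end receives the message. By (R3), the label $a_{i+1}$ was barred, which contradicts its being the tip.

*Case 2: $v$ is to receive nothing.* If $|X|\ge2$, we join $v$ to all of $X$, and the collision sounds like silence. If $v$ has no reliable neighbor in $X$, we join it to no transmitter. It remains to exclude the possibility that $X=\{u\}$ and $u$ is adjacent to $v$ on the path.

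Suppose first that $u=a_{i+1}$. Then $S_t=\emptyset$, so by (E3) some chain has a request for round $t$, and this request was issued by (E3). If that chain is $j^*$, the decoy of the request transmits. Otherwise the tip of that chain transmits. In both cases $|X|\ge2$, a contradiction.

Suppose now that $u\in\{a_0,\dots,a_i\}$. Then $S_t=\{u\}$. By (R2), the listening path neighbors of $u$ are to receive its message, unless (R3) issued a request of chain $j^*$ for round $t$. As $v$ is to receive nothing, this request exists. Its decoy transmits, and again $|X|\ge2$. ∎

In the execution from Lemma 8, the node $a_{k+1}$ is reachable from $s$ in $G$ and is still uninformed after $T=\Omega(n^{3/2})$ rounds. This proves Theorem 4. ∎

The node $a_{k+1}$ does not transmit in these rounds. We may therefore add reliable arcs from it to all nodes outside the path without changing the execution. So the bound also holds when all nodes must be reachable, provided that one node may have one-way outgoing links.

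## 6 Conclusions

With collision detection and a simultaneous start, the deterministic complexity of broadcast in undirected dual graphs lies between $\Omega(n\log n)$ and $O(n\log n\log\log n)$. We have not removed the factor $\log\log n$, and our schedule is not explicit.

In the plain model the complexity is $\Theta(n^{3/2})$, both for directed networks and for undirected networks whose reliable graph may be disconnected. Our lower bound does not cover connected undirected reliable graphs, since it requires that decoys have no reliable neighbors to answer them. That case remains open, with the bounds $\Omega(n\log n)$ and $O(n^{3/2})$.

## Appendix

### Proofs for Section 2

**Lemma 1.** *Let $k\ge2$ and $r\ge1$ be integers with $k^r\ge n$. There is an explicit $k$-strongly selective family of size at most $4k^2r^2$.*

*Proof.* Take a prime $p$ with $kr\le p\le2kr$. Since $p^r\ge n$, we can assign to the labels $v\in[n]$ distinct polynomials $f_v$ of degree below $r$ over $\mathbb F_p$. The family consists of the $p^2$ sets $S_{x,y}=\{v:f_v(x)=y\}$, for $x,y\in\mathbb F_p$.

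Let $|X|\le k$ and $v\in X$. There are at most $(k-1)(r-1)<p$ points at which $f_v$ agrees with the polynomial of some other member of $X$. For any other point $x$, we have $S_{x,f_v(x)}\cap X=\{v\}$. ∎
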